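# Sharp power laws for level spacings in Sierpinski gaskets, with and without spectral decimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the level-spacing distribution of two fractal tight-binding models at finite size. For spectra generated by nonlinear decimation, including that of the Sierpinski gasket, we prove a power law and find its exponent, its finite-size cutoff and the distribution beyond the cutoff. We then treat the modified gasket with hoppings $\epsilon^k$. Its number of distinct levels is multiplied by $(3+\sqrt5)/2$ per iteration, rather than by 2 as previously assumed. We prove two-sided power-law bounds for every $0<\epsilon<1$ and the sharp law for $\epsilon\le 1/4$. At small $\epsilon$ the exponent exceeds earlier estimates by a factor of about 1.39.

## I. Introduction

Level spacings of chaotic and localized systems are usually described by random matrix and Poisson statistics. Self-similar systems can behave differently. Inverse power laws have been observed numerically in quasiperiodic chains [3] and in the Sierpinski carpet [4].

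Iliasov, Katsnelson and Yuan [1] proposed that this behaviour is general for fractals. They derived a power law from a piecewise linear approximation of spectral decimation, with an exponent given by the mean logarithmic slope. They also introduced a modified gasket with hoppings $\epsilon^k$ and, assuming that every level splits in two, estimated its exponent as $\ln2/\ln(\sqrt3/\epsilon)$. Later work used a linearized approximation [2] or numerical diagonalization [5].

Some related facts are known. For linear Cantor sets, Naka, Ino and Kohmoto [6] obtained a log-normal law for band widths and related the gap exponent to the Hausdorff dimension. For the infinite limit set of smooth contractions, sharp gap asymptotics follow from Lalley's renewal theorem [7,8]. The smallest spacing of the continuum gasket was found in [9]. We know of no rigorous spacing distribution for the finite nonlinear spectra, and no rigorous analysis of the modified gasket.

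Let $N_n(s)$ be the number of spacings larger than $s$ between consecutive *distinct* eigenvalues at iteration $n$, without unfolding. Section II determines $N_n(s)$ for a class of hierarchical spectra that contains those generated by smooth contracting decimation. Section III reduces the modified gasket to a two-dimensional map and proves its power law. Section IV computes the exponent at small $\epsilon$, and Section V summarizes.

Constants $c,C>0$ and $\theta\in(0,1)$ may change from line to line.

## II. Sierpinski gasket

### A. Structure of the spectrum

Let $F_1,\dots,F_m$, $m\ge2$, be $C^2$ maps of a compact interval $I$ into itself, with disjoint images and $0<|F_i'|<1$. Write $F(X)=\bigcup_iF_i(X)$. A *decimation spectrum* is a sequence of sets

$$F^n(S)\cup\bigcup_{k<n}F^k(B),\tag{1}$$

where $S\subset I$ is finite and nonempty and $B\subset I\setminus F(I)$ is finite. The setting of [1] is $B=\emptyset$.

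Consider $H=-\sum_{\langle ij\rangle}c_i^\dagger c_j$ on the gasket with its three corners removed. Put $z=E+4$, $I=[0,5]$ and $F_\pm(z)=(5\pm\sqrt{25-4z})/2$. By [10], the eigenvalues after $n+2$ iterations are

$$\{6\}\cup F^{n+1}(2)\cup\bigcup_{k\le n+1}F^k(5)\cup\bigcup_{k<n}F^k(3).$$

Since $F(0)=\{0,5\}$, replacing the level 6 by 0 gives (1) with $B=\{3\}$ and $S=\{0,5\}\cup F(\{2,5\})$. This changes $N_n$ by at most 2. No family of degenerate levels has been dropped.

### B. Tree model

For Section III we need contractions that depend on the whole history of a band.

Fix a finite alphabet with a primitive transition matrix, in which each letter has at least two successors. Words are admissible continuations of a fixed letter, which counts as the last letter of the empty word. To each nonempty word $w$ attach a $C^2$ map $\phi_w$ of $[-1,1]$ into itself. Let $E_\emptyset$ be affine and nonconstant, and put $E_{wi}=E_w\circ\phi_{wi}$. The *band* $E_w([-1,1])$ has length $\ell_w$.

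We call this a *spectral tree* if the following hold.

- **(T1)** $c\le|\phi_w'|\le\lambda<1$ and $|\phi_w''|\le C$.
- **(T2)** $\|\phi_w-\phi_{w'}\|_\infty\le C\theta^m$ when $w,w'$ end in the same $m\ge1$ letters.
- **(T3)** The $n$th spectrum consists of the sets $E_w(B_w)$ for $|w|<n$ and $E_w(S_w)$ for $|w|=n$. Here $B_w$ and $S_w\ne\emptyset$ are finite. The points of $B_w$ and the intervals $\phi_{wi}([-1,1])$ are at mutual distance at least $c$. Their order, and the sets $B_w,S_w$, depend only on the last letter of $w$.

Every decimation spectrum is a spectral tree, with $\phi_{wi}=F_i$ after rescaling.

Call a bounded function of words *regular* if it changes by $O(\theta^m)$ between words ending in the same $m\ge1$ letters.

**Lemma 1.** The function $f(wi)=\ln(\ell_w/\ell_{wi})$ is regular and at least $c$. The spacings of the $n$th spectrum can be labelled by pairs $(w,j)$ with $|w|\le n$. The finite range of $j$ depends only on the last letter of $w$ and on whether $|w|=n$, and it is nonempty if $|w|<n$. The spacing $(w,j)$ lies in $[c\ell_w,\ell_w]$. For $|w|<n$ it equals

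$$\ell_w\gamma_j(w)\,[1+O(\lambda^{n-|w|})],$$

with $\ln\gamma_j$ regular.

*Proof.* Interpolation between (T2) and the bound on $\phi_w''$ gives (T2) for $\ln|\phi_w'|$ as well. By the chain rule, $\ln|E_w'(u)/E_w'(0)|$ is a sum whose $d$th term from the end is $O(\lambda^d)$. If two words share $m$ final letters, their last $m/2$ terms agree up to $O(\theta^{m/2})$. Hence $\ln(|E_w'(u)|/\ell_w)$ is regular, uniformly in $u$. With (T1)–(T3) this gives the claim about $f$.

Assign a spacing to the longest word $w$, $|w|\le n$, whose band contains it. If $|w|=n$, it separates two points of $S_w$. Otherwise it separates two neighbours in the list formed by the points of $B_w$ and the clusters of levels in the child bands.

In the coordinate $u$, increasing $n$ moves each cluster by $O(\lambda^{n-|w|})$ in Hausdorff distance. Replacing $w$ by a word with the same last $m$ letters moves it by $O(\sum_d\theta^{m+d})$. The remaining claims follow. ∎

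Thus $f$ and $\gamma_j$ extend to Hölder functions on the space $\Omega$ of left-infinite words. Put $f(\omega,v)=\sum_{k\le|v|} f(\omega v_1\dots v_k)$, and for each $w$ choose $\omega_w\in\Omega$ ending in $w$. Then

$$\ln(\ell_w/\ell_{wv})=f(\omega_w,v)+O(\theta^{|w|}).\tag{2}$$

### C. Level-spacing distribution

We use two published results. Define $L_qg(\omega)=\sum_ie^{-qf(\omega i)}g(\omega i)$. The function $f$ is *nonlattice* if it is not cohomologous to a function with values in a discrete subgroup of $\mathbb R$. It suffices that its values at two constant words have an irrational ratio.

*Ruelle's theorem* [11]. There is an analytic convex function $P(q)$ such that $e^{-nP(q)}L_q^ng\to\nu_q(g)\,e_q$ uniformly for continuous $g$. Here $e_q>0$ is Hölder and $\nu_q$ is a probability measure of full support. Both are continuous in $q$, and for Hölder $g$ the convergence is locally uniform in $q$. If $f$ is not cohomologous to a constant, then $P''>0$.

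Since $P(0)>0$ and $P'\le-c$, there is a unique $\delta>0$ with $P(\delta)=0$.

*Lalley's theorem* [7, Theorem 1]. Let $f$ be Hölder and nonlattice, with strictly positive sums of some fixed length. Let $g\ge0$ be Hölder and nonzero. Then, as $\xi\to\infty$,

$$\sum_vg(\omega v)\,\mathbf 1[f(\omega,v)\le \xi]\sim C(\omega)e^{\delta \xi}$$

uniformly in $\omega$, with $C(\omega)$ continuous and positive.

Set $\chi=-P'(\delta)$, $\sigma^2=P''(\delta)$, $\chi_0=-P'(0)$ and $\sigma_0^2=P''(0)$. Let $\Phi$ be the standard normal distribution function, and put $\tau=\ln(1/s)$.

**Theorem 1.** For every spectral tree, $\delta$ is the Hausdorff dimension of the limit Cantor set, and the following hold.

(a) For each $\chi'<\chi$, we have $cs^{-\delta}\le N_n(s)\le Cs^{-\delta}$ whenever $s$ is small and $\tau\le\chi'n$.

(b) For every $r>0$,
$$\lim_{n\to\infty}\frac1n\ln N_n(e^{-rn})=\min_{0\le q\le\delta}[P(q)+qr].$$

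If $f$ is nonlattice, then in addition:

(c) There is $C_*>0$ such that, as $\min(n,\tau)\to\infty$,
$$N_n(s)=s^{-\delta}\left[C_*\,\Phi\!\left(\frac{\chi n-\tau}{\sigma\sqrt n}\right)+o(1)\right].$$

(d) Uniformly in $s$, as $n\to\infty$,
$$\frac{N_n(s)}{N_n(0)}=\Phi\!\left(\frac{\tau-\chi_0n}{\sigma_0\sqrt n}\right)+o(1).$$

*Proof.* **Moments.** Let $g\ge0$ be Hölder and nonzero. Split each word after its $k$th letter and apply (2) and Ruelle's theorem. Letting $n\to\infty$ and then $k\to\infty$ gives

$$\sum_{|w|=n}\ell_w^q\,g(\omega_w)=e^{nP(q)}[Z(q)\nu_q(g)+o(1)],\tag{3}$$

locally uniformly in $q$, with $Z$ continuous and positive.

Shift $q$ by $O(n^{-1/2})$ in (3). Convergence of moment generating functions then gives a central limit theorem (CLT). Under the normalized weights $\ell_w^qg(\omega_w)$, the variable $[\ln(1/\ell_w)+nP'(q)]/\sqrt n$ tends to a centred Gaussian of variance $P''(q)$, possibly zero.

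The same splitting shows that

$$\mu(w)=\lim_{k\to\infty}\sum_{|v|=k}\ell_{wv}^\delta=\ell_w^\delta e_\delta(\omega_w)[1+O(\theta^{|w|})]$$

exists. It is additive over children, so it defines a finite measure on infinite paths, which obeys the CLT with $q=\delta$. Since $\mu(w)\asymp\ell_w^\delta$ and siblings are uniformly separated, the limit set has Hausdorff dimension $\delta$.

A path spends boundedly many steps in each dyadic range of lengths. Summing $\mu$ over each range gives

$$\#\{v:\ell_{wv}>s\}\le C(\ell_w/s)^\delta.\tag{4}$$

**Part (a).** The upper bound follows from (4). Fix a large $K$, and let $\mathcal W$ consist of the first word on each path with $\ell_w\le e^Ks$. These words have $\ell_w\asymp e^Ks$, and

$$\mu\{\text{paths meeting }\mathcal W\text{ by generation }k\}=\mu\{\text{paths with }\ell_{w_1\dots w_k}\le e^Ks\}.\tag{5}$$

For $\tau\le\chi'n$ and $k=n-1$, the CLT makes (5) at least half the total mass. So at least $cs^{-\delta}$ words of $\mathcal W$ have $|w|<n$. Each carries a spacing larger than $s$.

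**Part (b).** For $0\le q\le\delta$, Eq. (3) gives

$$N_n(s)\le C\sum_{|w|\le n}(\ell_w/s)^q\le Cn\,e^{nP(q)}s^{-q}.$$

For $r\le\chi$, the lower bound follows from (a) and monotonicity. For $r>\chi$, choose $q\in[0,\delta]$ with $r'=-P'(q)<r$. By the CLT, at least $\exp[n(P(q)+qr')-o(n)]$ words of length $n-1$ have $\ell_w=e^{-r'n+o(n)}$. Let $r'\uparrow r$, or take $q=0$ if $r>\chi_0$.

**Part (c).** Define

$$R(\omega,\xi)=\#\{(v,j):f(\omega,v)-\ln\gamma_j(\omega v)\le \xi\}.$$

For each $j$, put $\gamma_j=1$ where that label is absent. Apply Lalley's theorem to the cohomologous function $f(\omega i)-\ln\gamma_j(\omega i)+\ln\gamma_j(\omega)$, with $g$ the indicator that the label is present. This gives $R\sim C(\omega)e^{\delta\xi}$ uniformly.

The identity $R(\omega,\xi)=\sum_iR(\omega i,\xi-f(\omega i))+O(1)$ gives $C=L_\delta C$. Hence $C(\omega)=C_1e_\delta(\omega)$ for a constant $C_1$.

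Now count spacings using $\mathcal W$. Proper ancestors of its words contribute $O(e^{-\delta K}s^{-\delta})$, by (4). A descendant $wv$ of $w\in\mathcal W$ can contribute only if $|v|\le C_2K$.

If $|w|\le n-2C_2K$, Lemma 1 and (2) show that $w$ and its descendants contribute a number between

$$R\big(\omega_w,\ \ln(\ell_w/s)\pm O(\theta^K+\theta^{|w|})\big).$$

This number is $C_1\mu(w)s^{-\delta}[1+o(1)]$, uniformly in $w$, when $\tau\to\infty$ and then $K\to\infty$.

Each word with $n-2C_2K<|w|\le n$ contributes $O(\mu(w)s^{-\delta})$. By (5) and the CLT, these words have total mass $o(1)$. The words with $|w|\le n-2C_2K$ have mass $\mu(\emptyset)\Phi((\chi n-\tau)/(\sigma\sqrt n))+o(1)$. Summing proves (c).

**Part (d).** Generation $n-d$ carries a fraction $O(e^{-dP(0)})$ of all spacings. For each fixed $d$, apply the CLT with $q=0$ and with $g$ equal to the number of labels. ∎

For the Sierpinski gasket, the fixed points $0$ and $4$ of $z(5-z)$ have multipliers $5$ and $-3$. Since $\ln5/\ln3$ is irrational, all four parts apply. The dimension is known to be $\delta=0.5516\ldots$ [12].

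The mean-slope rule of [1], with equal weights on the branches, gives the exponent $P(0)/\chi_0$. Strict convexity gives $P(q)>P(0)-\chi_0q$ for $q>0$, so

$$\delta>P(0)/\chi_0.$$

By (b), the mean-slope value is the slope of the chord from $r=0$ to the saturation point $r=\chi_0$. The power law itself ends earlier, at $r=\chi$, and contains an exponentially small fraction of the spacings. By (d), a typical spacing is log-normal.

## III. Modified Sierpinski gasket

### A. Renormalization and the number of levels

Let $0<\epsilon<1$. Let $H_0=0$ act on one site, which serves as all three corners. To form $H_{n+1}$, take three copies of $H_n$ and join each pair by one bond between corners, with matrix element $-t=-\epsilon^{n+1}$. The three unused corners become the new corners.

The corner block $G_n$ of $(E-H_n)^{-1}$ commutes with permutations. It has a singlet eigenvalue $G_n^A$ on $(1,1,1)$ and a doublet eigenvalue $G_n^D$ on the complement. Define

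$$y_n=\frac{1-tG^A_n}{1+tG^A_n},\qquad x_n=\frac{1-tG^D_n}{1+tG^D_n}.$$

Then $x_0=1$ and $y_0=(E-3\epsilon)/(E+3\epsilon)$. Except for the constant $x_0$, these real rational functions preserve the upper half-plane. Their poles are therefore real and simple, and they increase between poles.

**Lemma 2.** Put $\kappa=(1-\epsilon)/(1+\epsilon)$ and $h(z)=(z+\kappa)/(1+\kappa z)$. Then $(x_{n+1},y_{n+1})=T(x_n,y_n)$, where $T(x,y)=(h(x'),h(y'))$ and

$$x'=\frac{x(x+5y)}{3(x+y)},\qquad y'=\frac{2x+y}3.\tag{6}$$

*Proof.* Take $E$ nonreal. Sources $j$ at the corners produce amplitudes $\psi=G_nj$. Put $J=j+t\psi$ and $V=j-t\psi$. Then $V_k=xJ_k+\beta\sum_lJ_l$, with $\beta=(y-x)/3$.

A bond $kk'$ imposes $j_k=-t\psi_{k'}$ and $j_{k'}=-t\psi_k$. Equivalently, $V_k=V_{k'}$ and $J_k=-J_{k'}$.

For outer values $J=(1,1,1)$, symmetry makes all inner values of $J$ vanish. The outer $V$ is $x+\beta=y'$.

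For outer values $J=(0,1,-1)$, let the second copy have inner values $J_a,J_b$ towards the first and third copies. Put $\bar J=1+J_a+J_b$. Antisymmetry gives $xJ_b+\beta\bar J=0$ and $2xJ_a+\beta\bar J=0$. Hence $\bar J=2x/(x+y)$, and the outer $V$ is $x+\beta\bar J=x'$.

Finally, replacing $t$ by $\epsilon t$ applies $h$ to both values. ∎

Equation (6) is a form of the renormalization map of the ordinary gasket [13]. It is homogeneous, which allows the usual reduction to one variable. The map $h$ destroys this homogeneity.

On the torus $(\mathbb R\cup\infty)^2$, the map $T$ is smooth except at $(0,0)$ and $(\infty,\infty)$. For finite arguments, $x'-y'=-(x-y)^2/[3(x+y)]$. Checking the infinite arguments too, $x'=y'$ requires $x=y$ or $x=\infty$. Since $h(\infty)=1/\kappa$ and $h(0,\infty)=(\kappa,1/\kappa)$, induction gives:

**(D)** An orbit starting off the diagonal, or at $(1,1)$, meets the diagonal only at finite positive points. In particular, it avoids both singularities.

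Put $\Lambda=(3+\sqrt5)/2$, and define the Fibonacci numbers $a_n,d_n\asymp\Lambda^n$ by

$$(a_0,d_0)=(1,0),\qquad(a_{n+1},d_{n+1})=(a_n+d_n,\ a_n+2d_n).$$

**Theorem 2.** For $0<\epsilon<1$, the levels of $H_n$ are the $a_n$ solutions of $y_n=-1$, the $d_n$ solutions of $x_n=-1$, and the $d_k$ zeros of $x_k$ for each $k<n$. The number of distinct levels lies between $a_n+d_n$ and $2a_n+d_n-1$.

*Proof.* By (D), $x_n$ and $y_n$ have no common pole or zero. The poles of $y'$ are those of $x_n$ and $y_n$. The poles of $x'$ are those of $x_n$, together with the zeros of $x_n+y_n$. This sum preserves the upper half-plane, so it has as many distinct real zeros as poles. Induction gives $\deg y_n=a_n$ and $\deg x_n=d_n$.

The invariant subspace $\mathcal C_n$ generated by the corners therefore has dimension $a_n+2d_n$. Its levels are the poles of $G_n^A$ and $G_n^D$, that is, the solutions of $y_n=-1$ and $x_n=-1$. These two sets are disjoint by (D).

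States orthogonal to $\mathcal C_n$ are unaffected by the new bonds. The sum of three copies of $\mathcal C_n$ contains $\mathcal C_{n+1}$ with codimension

$$3(a_n+2d_n)-(a_{n+1}+2d_{n+1})=d_n.$$

At a zero of $x_n$ we have $tG_n^D=1$. Place the sources $(0,1,-1)$ cyclically on the three copies, with $0$ at the outer corners. Then $t\psi=j$, so the bond conditions hold. This gives an eigenstate vanishing at the new corners. These $d_n$ states fill the complement of $\mathcal C_{n+1}$.

The upper bound follows from $\sum_{k<n}d_k=a_n-1$. ∎

For comparison, the uniform Hanoi graph with loops at its corners has only $3\cdot2^{n-1}-1$ distinct levels [14].

### B. Power-law bounds for every $\epsilon$

Let $\Sigma_k$ be the set of energies at which $x_k$ or $y_k$ lies in $[-\infty,0]$. Since $T$ preserves the positive quadrant, $\Sigma_{k+1}\subset\Sigma_k$.

The map $h$ sends $[-1/\kappa,-\kappa]$ onto $[-\infty,0]$. To follow the splitting of bands, suppose that one of $x,y$ equals $p>0$ and the other equals $v\le0$. Set one of $x',y'$ equal to $-b$, with $b\in[\kappa,1/\kappa]$, and call the other $Y$. With $Q=\sqrt{25p^2+18pb+9b^2}$, Eq. (6) gives the following solutions.

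| Letter | $(x,y)$ | Condition | $v$ | $Y$ |
|---|---|---|---|---|
| $AA$ | $(p,v)$ | $y'=-b$ | $-2p-3b$ | $\frac{p(3p+5b)}{p+3b}$ |
| $AD$ | $(p,v)$ | $x'=-b$ | $-\frac{p(p+3b)}{5p+3b}$ | $\frac{p(3p+b)}{5p+3b}$ |
| $DA$ | $(v,p)$ | $y'=-b$ | $-\frac{p+3b}2$ | $\frac{(p+3b)(3p-b)}{2(3b-p)}$ |
| $DD_\pm$ | $(v,p)$ | $x'=-b$ | $\frac{\pm Q-5p-3b}2$ | $\frac{\pm Q-4p-3b}3$ |

In row $DA$, we have $(p+3b)(3p-b)-50b(p-3b)=3(p-7b)^2$. Hence

$$p\ge b/3\quad\Longrightarrow\quad Y\in[0,\infty]\ \text{ or }\ Y\le-25b.\tag{7}$$

**Theorem 3.** For every $0<\epsilon<1$ there is $\delta_->0$ such that, for small $s$ and $n\ge C\ln(1/s)$,

$$cs^{-\delta_-}\le N_n(s)\le Cs^{-\delta_+},\qquad\delta_+=\frac{\ln\Lambda}{\ln(\Lambda/\epsilon)}<1.$$

*Proof.* **Upper bound.** Boole's identity states that the Stieltjes transform $G$ of a finitely supported probability measure satisfies $|\{|G|\ge1/t\}|=2t$. So, for $k\ge1$, the set $\Sigma_k$ has length at most $4\epsilon^{k+1}$. It consists of at most $a_k+d_k$ intervals.

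For $n\ge k$, Theorem 2 puts fewer than $a_k$ levels outside $\Sigma_k$. Thus $N_n(s)\le C\Lambda^k+4\epsilon^{k+1}/s$. This also holds trivially for $n<k$. Choose $(\Lambda/\epsilon)^k\asymp1/s$.

**Lower bound.** A *good band* of generation $k$ is an interval on which $y_k$ runs once through $[-\infty,0]$ while $x_k\in[\kappa,1/\kappa]$. The interval $[-3\epsilon,3\epsilon]$ is good for $k=0$. We use three moves, each made by increasing $E$.

1. Start at $y_k=\infty$, $0<x_k<\infty$. Then $y'$ rises from $-\infty$ to $0$ while $y_k<0<x_k<\infty$, and $x'$ stays finite and positive. This produces a good band of generation $k+1$. It is followed by a *window* outside $\Sigma_{k+1}$, on which $y_{k+1}$ rises from $0$ to $\kappa$.

2. Start at $x_k=\infty$, $0<y_k<\infty$. Then $x'$ rises from $-\infty$ to $0$ while $x_k<-5y_k$, and on this stretch $0<x'/y'<1/2$. At $x'=-1/\kappa$ we reach $x_{k+1}=\infty$, $1/\kappa<y_{k+1}<\infty$.

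3. Start at $x_k=\infty$, $1/\kappa<y_k<\infty$. Then $y'$ reaches $-1/\kappa$ while $x_k<0<y_k<\infty$. By (7), at that point $y_{k+1}=\infty$ and $0<x_{k+1}<\infty$.

Every good band of generation $k$ contains two disjoint good bands of generation $k+4$. The first comes from four applications of move 1.

For the second, row $AD$ gives a component of $\Sigma_{k+1}$ on which $x_{k+1}$ runs through $[-\infty,0]$ and $y_{k+1}\in(\kappa,1/\kappa)$. Apply moves 2, 3 and 1 from its left end. Along the way $x_{k+1}$, $x_{k+2}$ and $y_{k+3}$ are negative in turn, so we never leave that component.

We obtain $2^j$ disjoint good bands of generation $4j$. By (D), $T$ and $T^4$ are smooth near the compact set $[\kappa,1/\kappa]\times[-\infty,0]$. On these bands, the energy derivative of $(x_{4j+1},y_{4j+1})$ in angular coordinates is therefore at most $C^j$. So each band has a window of length at least $C^{-j}$.

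For $n>4j$, that window contains fewer than $a_{4j+1}$ levels. After enlarging $C$, it contains a level-free interval longer than $C^{-j}$. Repeating move 1 places a level of $H_n$ in the same band, to the left of its window. Hence $N_n(C^{-j})\ge2^j-1$. ∎

### C. The sharp law for $\epsilon\le1/4$

We now show that $T$ is uniformly hyperbolic on the relevant orbits. The strategy is analogous to Casdagli's treatment of the Fibonacci chain [15].

**Theorem 4.** For $0<\epsilon\le1/4$, the spectra of $H_n$ form a spectral tree on the five letters of the table. There are exactly $2a_n+d_n-1$ distinct levels. Parts (a) and (b) of Theorem 1 hold for every such $\epsilon$. Parts (c) and (d) hold for all but countably many $\epsilon$.

The last assertion is proved in Section IV.

*Proof.* Here $\kappa\ge3/5$, so $3/5\le b\le5/3$. We use

$$5p+\tfrac95b\le Q\le5p+3b,\qquad 3\le\partial_pQ\le5,\qquad\tfrac95\le\partial_bQ<3.$$

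**Step 1: bands.** We claim that $\Sigma_k$ is a disjoint union of bands of two types. On type $A$, $v=y_k$ runs through $[-\infty,0]$ and $p=x_k\in[5/9,4]$. On type $D$, the roles of $x_k$ and $y_k$ are exchanged. This holds for $k=0$.

Across any band, $y'$ increases from $-\infty$ to a positive value. The function $x'$ crosses $[-1/\kappa,-\kappa]$ once on type $A$ and twice on type $D$. Thus the children are those of the table. Their values of $Y$ satisfy:

- $Y>0$ for $AA$ and $AD$;
- Eq. (7) for $DA$, since $p\ge5/9\ge b/3$;
- $Y\ge-b/25$ for $DD_+$, since $Q^2-(4p+\frac{72}{25}b)^2=(3p-\frac{21}{25}b)^2$;
- $Y\le-3p-\frac85b<-\frac52$ for $DD_-$.

So $Y$ always avoids $(-5/2,-1/15)$. For $\kappa\ge3/5$ we have $h(-1/15)\ge5/9$ and $h(-5/2)\le19/5$. Hence $h(Y)\in[5/9,4]$, which proves the claim.

Monotonicity of $y'$ fixes the order of the children as $(AA,AD)$ and $(DD_-,DA,DD_+)$.

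**Step 2: derivatives.** Introduce $u=(1+v)/(1-v)\in[-1,1]$ and $\zeta=(p-1)/(p+1)$. Tildes denote the coordinates of a child. Then

$$\tilde u=\frac1\epsilon\,\frac{1-b}{1+b},\qquad\tilde\zeta=\epsilon\,\frac{Y-1}{Y+1}.$$

Each row of the table becomes a pair of smooth functions on a compact rectangle,

$$u=U(\zeta,\tilde u),\qquad\tilde\zeta=W(\zeta,\tilde u).$$

In every row $\partial_pv\le0$ and $\partial_bv<0$. Hence $U_\zeta\le0$, $U_{\tilde u}=\epsilon\Delta>0$ and $|W_\zeta|=\epsilon\Gamma$, where

$$\Delta=\frac{(1+b)^2|\partial_bv|}{(1-v)^2},\qquad\Gamma=\frac{(1+p)^2|\partial_pY|}{(1+Y)^2}.$$

We first check that $\Delta\le3$.

- For $AA$, $DA$ and $DD_-$, we have $|\partial_bv|\le3$ and $1-v\ge1+b$.
- For $AD$, $\Delta=12p^2(1+b)^2/(p^2+3pb+5p+3b)^2\le4/3$.
- For $DD_+$, we have $|\partial_bv|\le3/5$ and $|v|\ge3pb/(5p+3b)>1/5$. So $\Delta\le\frac{64}9\cdot\frac35\cdot\frac{25}{36}<3$.

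Next we bound $\Gamma$.

- For $AA$, $0<\partial_pY<3$ and $Y\ge p$. So $\Gamma\le3$.
- For $AD$, $Y=\frac35p-\frac4{25}b+\frac{12b^2}{25(5p+3b)}$. Thus $0<\partial_pY<\frac35$ and $1+Y\ge\frac35(1+p)$, so $\Gamma\le5/3$.
- For $DD_+$, $|\partial_pY|\le\frac13$ and $1+Y\ge1+\frac p3-\frac25b\ge\frac13(1+p)$. So $\Gamma\le3$.
- For $DD_-$, $|\partial_pY|\le3$ and $|1+Y|\ge3p-\frac1{25}\ge1+p$. So $\Gamma\le3$.

For $DA$, put $X=3p^2+(8b-2)p+3b(2-b)$. Since $p\le4<7b$,

$$\Gamma=\frac{6(1+p)^2(7b-p)(p+b)}{X^2}\le\frac{96\,b^2(1+p)^2}{X^2}.$$

The expression $3X-10b(1+p)$ increases with $p$. At $p=5/9$ it equals $(142b-81b^2-5)/9$, which is concave and positive at both $b=3/5$ and $b=5/3$. Therefore $\Gamma\le96(3/10)^2=216/25$.

Now measure $\zeta$ with weight $4/9$ on type $A$ and weight $1$ on type $D$. The weighted values of $|W_\zeta|$ are at most $15/16$ for $AD$, $24/25$ for $DA$, and $3/4$ otherwise. Thus

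$$0<U_{\tilde u}\le\tfrac34,\qquad U_\zeta\le0,\qquad|W_\zeta|\le\tfrac{24}{25}\ \text{(weighted)}.\tag{8}$$

**Step 3: conditions (T1) and (T2).** Parametrize each band by $u$. The root has $E_\emptyset(u)=3\epsilon u$. Band $w$ traces a graph $\zeta=\zeta_w(u)$, which is nondecreasing because $x_k$ and $y_k$ are. Its child satisfies

$$\phi_{wi}=U(\zeta_w\circ\phi_{wi},\tilde u),\qquad\zeta_{wi}=W(\zeta_w\circ\phi_{wi},\tilde u).$$

Differentiation gives

$$\phi_{wi}'=\frac{U_{\tilde u}}{1+|U_\zeta|\zeta_w'}\le\frac34.\tag{9}$$

In weighted supremum norms, $\|\zeta_{wi}'\|\le\frac{24}{25}\|\zeta_w'\|+C$. So the slopes are uniformly bounded, and $\phi_w'\ge c$.

A second differentiation gives

$$(1+|U_\zeta|\zeta_w')\,(\zeta_w\circ\phi_{wi})''=\zeta_w''\,(\phi_{wi}')^2+O(1).$$

Hence $\|\zeta_{wi}''\|\le\frac{24}{25}\|\zeta_w''\|+C$. This bounds $\zeta_w''$ and $\phi_w''$, proving (T1).

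Take two bands $w,w'$ of the same type and fix $\tilde u$. Let $z=\zeta_w(U(z,\tilde u))$ and $z'=\zeta_{w'}(U(z',\tilde u))$, and suppose $z\ge z'$. Since $U_\zeta\le0$ and $\zeta_w$ is nondecreasing,

$$0\le z-z'\le\zeta_w(U(z',\tilde u))-\zeta_{w'}(U(z',\tilde u)).$$

By (8), appending a common letter therefore contracts the weighted distance between the graphs by $24/25$. Also $\|\phi_{wi}-\phi_{w'i}\|\le C\|\zeta_w-\zeta_{w'}\|$. This proves (T2).

**Step 4: condition (T3).** In the table, $v$ stays in a compact subset of $(-\infty,0)$. So the children stay uniformly away from $u=\pm1$.

Adjacent children have different types. Between them, one of $x_{k+1},y_{k+1}$ must travel from $[-\infty,0]$ to $[5/9,4]$. Its angular derivative with respect to $u$ is bounded, so the children are uniformly separated.

By Theorem 2, (T3) holds with $S_w=\{0\}$, with $B_w=\{1\}$ on type $D$, and with $B_w=\emptyset$ on type $A$. All the levels listed in Theorem 2 are therefore distinct. ∎

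## IV. Spectrum at weak coupling

As $\epsilon\to0$, we have $b=1+O(\epsilon)$, $p=1+O(\epsilon)$ and $\zeta_w'=O(\epsilon)$, uniformly over all bands. By (9), $\phi_{wi}'=\epsilon r_i[1+O(\epsilon)]$, where $r_i$ is the value of $\Delta$ at $p=b=1$:

$$r_{AA}=r_{AD}=\frac13,\qquad r_{DA}=\frac23,\qquad r_\pm=\frac13\pm\frac2{3\sqrt{13}}.$$

It follows from (3) that $P(q)=q\ln\epsilon+\ln\rho(q)+O(q\epsilon)$, where $\rho(q)$ is the largest eigenvalue of

$$\begin{pmatrix}3^{-q}&3^{-q}\\(2/3)^q&r_+^q+r_-^q\end{pmatrix}.$$

Using $r_+r_-=1/13$, first-order perturbation theory gives $\ln\rho(q)=\ln\Lambda-\eta q+O(q^2)$, with

$$\eta=\frac{5-\sqrt5}{10}\ln39+\frac{3\sqrt5-5}{10}\ln\frac32\approx1.08.$$

Solving $P(\delta)=0$ yields

$$\boxed{\ \delta(\epsilon)=\frac{\ln\frac{3+\sqrt5}2}{\ln(1/\epsilon)+\eta}+O\big(|\ln\epsilon|^{-3}\big).\ }\tag{10}$$

Thus $\delta(\epsilon)\ln(1/\epsilon)\to0.962\ldots$. The estimate of [1] gives $\ln2=0.693\ldots$ for this limit. So does any scheme with two branches whose slopes are proportional to $\epsilon$, such as that of [2]. The discrepancy arises because a doublet produces three levels that split further, while a singlet produces two.

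It remains to prove the nonlattice assertion of Theorem 4. Repeat the letter $AA$, or the letter $DD_+$. By Step 3, the graphs converge in $C^1$ to an invariant graph, and the limiting contraction has a unique fixed point.

This is a fixed point of $T$, and it depends continuously on $\epsilon$. Its multiplier along the graph is $e^f>1$, with $f$ evaluated at the constant word. The other multiplier is $W_\zeta/(1+|U_\zeta|\zeta')$, of modulus less than one. The implicit function theorem therefore makes both values of $f$ analytic on $0<\epsilon<1/4$.

These values are $\ln(3/\epsilon)+O(\epsilon)$ and $\ln[1/(r_+\epsilon)]+O(\epsilon)$. Their ratio tends to 1 as $\epsilon\to0$ but is not identically 1. It is thus a nonconstant analytic function, and is rational for at most countably many $\epsilon$. This completes the proof of Theorem 4.

## V. Summary

For spectra generated by smooth contracting decimation, the spacings obey a power law whose exponent is the Hausdorff dimension of the limit set. For the Sierpinski gasket, this exponent is strictly larger than the mean-slope value. The power law ends in a Gaussian cutoff in $\ln s$, and typical spacings are log-normal.

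The modified gasket is governed by a two-dimensional map, and its distinct levels are counted by Fibonacci numbers. Its spacings satisfy two-sided power-law bounds for every $0<\epsilon<1$. For $\epsilon\le1/4$ they obey the sharp power law, and Eq. (10) corrects the earlier estimates of the exponent at leading order.

We have not proved that a single exponent exists for $1/4<\epsilon<1$. Infinitely ramified fractals, such as the carpet, also remain open.
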